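\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{booktabs,tabularx,array}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\II}{\mathrm{II}}
\newcommand{\En}{\mathscr E}
\newcommand{\dev}{\mathfrak d}
\newcommand{\ee}{\mathfrak e}
\newcommand{\sm}{\mathfrak s}
\newcommand{\IM}{\mathcal I_M}
\newcommand{\IS}{\mathcal I_\Sigma}
\newcommand{\hg}{\widehat g}
\newcommand{\hn}{\widehat\nu}
\newcommand{\hq}{\widehat q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
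\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\title[Spherical cap comparison for arbitrary boundaries]{Sharp comparison with small spherical caps\\ for spin fill-ins of arbitrary boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the sharp form of Gromov's hyperspherical radius inequality under a positive lower bound for scalar curvature, when the boundary mean curvature is large. For each $n\ge3$ there is $r_*(n)>0$ with the following property. If a compact connected spin $n$-manifold has scalar curvature at least $n(n-1)$ and boundary mean curvature at least $(n-1)\cot r$, where $0<r\le r_*(n)$, then the hyperspherical radius of its boundary is at most $\sin r$. If a smooth map attains this bound, the manifold is a round cap. Neither the metric nor the topology of the boundary is prescribed, and no comparison map is given in the interior.
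\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $(M^n,g)$ be a compact oriented Riemannian manifold with boundary $\Sigma$. The \emph{hyperspherical radius} $\Rad(\Sigma)$ is the supremum of the numbers $\rho$ for which there is a smooth $1$-Lipschitz map of nonzero degree from $\Sigma$ to the round $(n-1)$-sphere of radius $\rho$. A basic comparison problem for scalar curvature asks how large $\Rad(\Sigma)$ can be when $R_g$ and the mean curvature $H_g$ of $\Sigma$ are bounded below. The natural candidates for equality are the geodesic balls in space forms.

For nonpositive scalar curvature bounds, the balls are known to be extremal. Gromov \cite{GromovBoundary,Gromov} showed that a spin manifold with $R_g\ge0$ satisfies $\min H_g\le(n-1)/\Rad(\Sigma)$, and Cecchini--Hirsch--Zeidler \cite{CHZ} settled the equality case. The spin condition in this scalar--mean comparison was removed in low dimensions by Wang--Wang--Zhu \cite{WWZ} and in general by Wang--Wang--Xie--Zhu \cite{WWXZ}. For spin manifolds with a negative lower bound, comparison with hyperbolic balls follows from Dirac eigenvalue estimates; see B\"ar \cite{Baer} and Brendle--Tsiamis--Wang \cite{BTW}.

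The corresponding statement for $R_g\ge n(n-1)$ is false in general. It fails near the hemisphere, even for a round boundary, by the counterexamples of Brendle--Marques--Neves \cite{BMN} to Min-Oo's conjecture \cite{MinOo}. The known sharp results in positive curvature are of two kinds. Results of the first kind descend from Llarull's theorem \cite{Llarull} and assume a metric comparison on all of $M$. They include the theorems of Lott \cite{Lott}, Hu--Liu--Shi \cite{HLS}, and Lee--Tam \cite{LT}. Results of the second kind assume that $\Sigma$ is exactly round. Brendle--Marques \cite{BM} proved local rigidity of small caps under this assumption, and Zhang--Zhao \cite{ZZ} recently proved rigidity of small caps among all oriented fill-ins. For spin fill-ins of the round sphere, see also \cite{Balls} and the total mean curvature inequality in \cite{Caps}.

We show that small caps are extremal among spin manifolds without either assumption. The only input besides the curvature bounds is a $1$-Lipschitz map on the boundary, as in Gromov's Euclidean inequality.

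\subsection{Main result}

Mean curvature is taken with respect to the outward normal and equals $n-1$ for the boundary of the Euclidean unit ball. We write $\Sph^{n-1}\subset\R^n$ for the unit sphere. The boundary $\Sigma$ may be disconnected, in which case degrees are summed over its components.

\begin{theorem}\label{thm:main}
For each $n\ge3$ there is $C_*(n)\in(0,n(n-1))$ such that the following holds whenever $0<C\le C_*(n)$. Let $(M^n,g)$ be a smooth compact connected spin manifold with boundary $\Sigma$, and let $F:\Sigma\to\Sph^{n-1}$ be a smooth $1$-Lipschitz map of nonzero degree. If
\[
 R_g\ge C,\qquad H_g\ge(n-1)\sqrt{1-\frac{C}{n(n-1)}},
\]
then $F$ is an isometry, and $(M,g)$ is a round cap of scalar curvature $C$ smaller than a hemisphere.
\end{theorem}

\begin{remark}
Every orientable three-manifold is spin, so for $n=3$ orientability suffices. The case in which $F$ is assumed to be an isometry is the theorem of \cite{ZZ}, which needs no spin structure. We do not remove the spin hypothesis for general $F$, and we do not determine the best value of $C_*(n)$.
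\end{remark}

\begin{corollary}[Sharp radius bound]\label{cor:radius}
For each $n\ge3$ there is $r_*(n)\in(0,\pi/2)$ with the following property. Let $0<r\le r_*(n)$, and let $(M^n,g)$ be a smooth compact connected spin manifold with nonempty boundary $\Sigma$ such that
\[
 R_g\ge n(n-1),\qquad H_g\ge(n-1)\cot r.
\]
Then
\[
 \Rad(\Sigma)\le\sin r.
\]
If $\Sigma$ has a smooth $1$-Lipschitz map of nonzero degree to the sphere of radius $\sin r$, then $(M,g)$ is a geodesic ball of radius $r$ in $\Sph^n$.
\end{corollary}

\begin{proof}
Define $r_*$ by $n(n-1)\sin^2r_*=C_*$. The second assertion is Theorem~\ref{thm:main} for the metric $(\sin r)^{-2}g$. If $\Rad(\Sigma)>\sin r$, the theorem applies to a strictly contracting map $F$, which cannot be an isometry.
\end{proof}

In particular, a metric on a small cap is round if it has these curvature bounds and dominates the round metric on vectors tangent to the boundary. Some restriction on $r$ is necessary. The hemisphere carries a metric with $R_g>n(n-1)$, $H_g>0$, and unit round boundary \cite{BMN}, and this metric violates the bound for $r$ near $\pi/2$.

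\subsection{Proof strategy}

The argument in \cite{ZZ} begins by attaching a Schwarzschild exterior to the round boundary. That exterior provides both the mass inequality and the coordinates. No such exterior is available for a general $\Sigma$, whose scalar curvature, area, and Poincar\'e constant are all uncontrolled. We therefore work on $M$ itself. Define the small parameter $b$ by
\begin{equation}\label{eq:b}
 C=n(n-1)b(2-b),\qquad\text{so that}\qquad H_g\ge(n-1)(1-b).
\end{equation}

First we solve a Robin problem for a conformal metric $h=(1+bv)^2g$ with $R_h\ge0$. For the cap, $h$ is the Euclidean unit ball and $v=0$ on $\Sigma$. In general, $h$ satisfies the boundary hypothesis of the Euclidean comparison up to an error proportional to $bv$.

Next we construct functions $x_1,\dots,x_n$ from $n$ successive capillary minimal graphs. The contact angle of the $k$th graph depends on the difference $y_k=x_k-F_k$. Each graph adds a Hessian term to the weighted scalar curvature. The dependence on $y_k$ also adds positive multiples of $y_k^2$ and $|dy_k|^2$ to the boundary inequality. Thus the graphs both supply coordinates and tie them to $F$. All these gains are pointwise, so no estimate on the geometry of $\Sigma$ is needed.

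The degree of $F$ gives a harmonic spinor $\psi$ on the last graph. With $w=|\psi|^2$, the Lichnerowicz formula bounds a nonnegative energy $\En$, which contains all the gains:
\begin{equation}\label{eq:strategy}
 \En\le Kb\left(\Bigl|\int_\Sigma\mathcal L\,w\Bigr|+\int_\Sigma v^2w\right).
\end{equation}
Here $\mathcal L$ is an explicit expression that is linear in $v$, $y$, and $dy$. Cauchy--Schwarz would only bound its integral in terms of $\sqrt{\En}$. We show that the linear terms cancel, so that the right side of \eqref{eq:strategy} is at most $Kb\En$. Hence $\En=0$ for small $b$, and rigidity follows.

Several ingredients come from earlier work. Wang--Zhang \cite{WZ} used minimal graphs as coordinates in their stability theorem for the positive mass theorem. The scalar curvature identity for graphs is due to Schoen--Yau \cite{SY}, and we use it with a fixed measure as in \cite{OAI}. The inheritance of mean curvature comparisons by capillary hypersurfaces underlies \cite{Gromov,WWZ,WWXZ}. The cancellation of linear terms by a divergence-free radial tensor is the idea of \cite[Section~5]{ZZ}. The new ingredients are the coercive boundary inequality in Proposition~\ref{prop:coordinates} and the weighted identity in Proposition~\ref{prop:linearized}. The latter allows the cancellation to be carried out with an arbitrary boundary and a map $x$ that need not be injective.

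\subsection{Notation and organization}

For a metric $g'$ and a measure $m=e^{-f}dV_{g'}$, the weighted scalar and mean curvatures are
\[
 R(g',m):=R_{g'}+2\Delta_{g'}f-|df|^2_{g'},\qquad H(g',m):=H_{g'}-\nu_{g'}(f).
\]
We write $\Div_m$ for the divergence with respect to $m$, and $\Delta_m:=\Div_m\nabla$. The boundary measure is $dm_\Sigma:=e^{-f}dA_{g'}$. Norms and inner products of linear maps are Hilbert--Schmidt. A \emph{contraction} is a linear map of operator norm at most one.

The letters $K$ and $c$ denote positive constants that depend only on $n$. Except in Lemma~\ref{lem:existence}, the same is true of the constants in $O(\cdot)$. We always assume $0<b\le1/10$, and we lower this bound finitely many times.

The following metrics are used.
\begin{center}
\small
\begin{tabularx}{\textwidth}{@{}l >{\raggedright\arraybackslash}X@{}}
\toprule
Metric & Description\\
\midrule
$g$ & The metric in Theorem~\ref{thm:main}.\\
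$h$ & $(1+bv)^2g$; it has $R_h\ge0$, and $m:=dV_h$ is fixed from Section~\ref{sec:coordinates} on.\\
$g_k$ & $h+t^2(dx_1^2+\dots+dx_k^2)$, the metric of the $k$th graph; $t$ is a fixed slope.\\
$\hg$ & $g_n$; the Dirac equation is solved in this metric.\\
$\delta$ & $dx_1^2+\dots+dx_n^2$, a flat metric where $dx$ is invertible.\\
\bottomrule
\end{tabularx}
\end{center}

Section~\ref{sec:foundations} treats capillary graphs, the Dirac boundary problem, and the conformal equation. Section~\ref{sec:coordinates} constructs the map $x$ and proves the boundary inequality. Section~\ref{sec:energy} defines the energy and derives the quadratic estimates. Section~\ref{sec:linear} proves the cancellation, and Section~\ref{sec:equality} identifies the cap.

\section{Analytic foundations}\label{sec:foundations}

This section collects the three boundary value problems used in the proof. The outside inputs are standard elliptic theory and the index formula recalled in Section~\ref{sec:dirac}.

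\subsection{Weighted capillary graphs}

Fix a smooth metric $g'$ and a smooth measure $m=e^{-f}dV_{g'}$ on $M$, and let $\nu$ be the outward unit normal. For a function $u$, put $W:=(1+|du|^2)^{1/2}$ and $U:=\nabla u/W$. Let $\widehat\Sigma\subset\Sigma\times\R$ be the graph of $u|_\Sigma$, and let $\eta$ be its upward unit normal in $\Sigma\times\R$. Functions on $M$ or $\Sigma$ are extended to be constant in the vertical direction.

\begin{lemma}\label{lem:graph}
Suppose that $\Div_mU=0$, and define $\theta:\Sigma\to(0,\pi)$ by $\cos\theta=\langle U,\nu\rangle$. Let $\II$ be the second fundamental form of the graph of $u$ in $M\times\R$. Then its metric $g'':=g'+du^2$ satisfies
\begin{align}
 R(g'',m)&=R(g',m)+|\II|^2_{g''}+|d\log W|^2_{g''},\label{eq:graphR}\\
 \sin\theta\,H(g'',m)&=H(g',m)-\eta(\theta).\label{eq:graphH}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathbf n:=(-U,W^{-1})$ be the upward normal, $\II:=\nabla\mathbf n$, and $\varphi:=W^{-1}$. The equation says that $\tr\II=\mathbf n(f)$. Let $\Delta_f$ be the Laplacian of the graph for the measure $e^{-f}dV_{g''}$, and put $\Ric_f:=\Ric+\Hess f$. Vertical translations preserve the equation, so
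\begin{equation}\label{eq:jacobi}
 \Delta_f\varphi=-\bigl(|\II|^2+\Ric_f(\mathbf n,\mathbf n)\bigr)\varphi.
\end{equation}
The Gauss equation gives
\[
 R(g'',e^{-f}dV_{g''})=R(g',m)-2\Ric_f(\mathbf n,\mathbf n)-|\II|^2.
\]
We have $m=\varphi e^{-f}dV_{g''}$, and multiplying the measure by $\varphi$ adds $-2\varphi^{-1}\Delta_f\varphi+|d\log\varphi|^2$. This proves \eqref{eq:graphR}.

Along $\widehat\Sigma$, the normal and the outward conormal of the graph are
\[
 \mathbf n=-\cos\theta\,\nu+\sin\theta\,\eta,\qquad \hn=\sin\theta\,\nu+\cos\theta\,\eta.
\]
Write the vertical unit vector as $T+\eta_0\eta$, with $T$ tangent to $\widehat\Sigma$. Then $\varphi=\eta_0\sin\theta$ and $\hn(\varphi)=\II(\hn,T)+\eta_0\cos\theta\,\II(\hn,\hn)$. Let $A:=\nabla\nu$ be the second fundamental form of $\Sigma\times\R$. Both $A$ and $d\theta$ annihilate the vertical vector, so
\[
 \II(T,\hn)=T(\theta)-A(T,\eta)=\eta_0\bigl(A(\eta,\eta)-\eta(\theta)\bigr).
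\]
Therefore
\begin{equation}\label{eq:conormal}
 \hn(\log\varphi)=\cot\theta\,\II(\hn,\hn)+\frac{A(\eta,\eta)-\eta(\theta)}{\sin\theta}.
\end{equation}
Put $H_1:=\Div_{\widehat\Sigma}\nu=H_{g'}-A(\eta,\eta)$ and $H_2:=\Div_{\widehat\Sigma}\eta$. Then
\begin{align*}
 \II(\hn,\hn)&=\mathbf n(f)+\cos\theta\,H_1-\sin\theta\,H_2,\\
 H(g'',m)&=\sin\theta\,H_1+\cos\theta\,H_2-\hn(f)+\hn(\log\varphi).
\end{align*}
Substitute the first formula and \eqref{eq:conormal} into the second. The terms in $H_2$ cancel, and $\cot\theta\,\mathbf n(f)-\hn(f)=-\nu(f)/\sin\theta$. This gives \eqref{eq:graphH}.
\end{proof}

The next existence result is of classical type \cite{Korevaar,Lieberman}. We include the gradient estimate because our equation has a weight and no gravity term. Its constants depend on all the data and are used only for existence.

\begin{lemma}\label{lem:existence}
Let $\Phi\in C^\infty(\Sigma\times[-u_0,u_0])$ satisfy
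\[
 |\Phi|\le\tfrac12,\qquad\partial_u\Phi<0,\qquad\Phi(\cdot,u_0)<0<\Phi(\cdot,-u_0).
\]
Then there is a smooth $u:M\to(-u_0,u_0)$ with $\Div_mU=0$ in $M$ and $\langle U,\nu\rangle=\Phi(\cdot,u)$ on $\Sigma$.
\end{lemma}

\begin{proof}
Join $\Phi$ linearly to $-u/(2u_0)$, for which $u=0$ is a solution. The hypotheses hold along this path. By the maximum principle, solutions take values in a fixed compact subinterval of $(-u_0,u_0)$. The linearization is an invertible Robin problem, since $\partial_u\Phi<0$. By regularity theory for conormal problems \cite{Lieberman}, the continuity method succeeds once $W$ is bounded.

Extend $\Phi$ and $\nu$ smoothly, with $|\Phi|\le1/2$ and $|\nu|\le1$. Choose a smooth function $\varrho$ with $\varrho=0$ and $\nu(\varrho)=1$ on $\Sigma$. On the graph, define
\[
 J:=1+\Phi\langle\mathbf n,\nu\rangle\in[\tfrac12,\tfrac32],\qquad G:=K_1u-K_2\varrho.
\]
We examine a maximum point of $\log(J/\varphi)+G$.

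On the boundary, $J=\sin^2\theta$ and $\hn(\log J)=\cot\theta\,\II(\hn,\hn)+O(1)$. The condition $\partial_u\Phi<0$ bounds $\eta(\theta)$ from above. By \eqref{eq:conormal}, $\hn(\log(J/\varphi))$ is bounded above. Also $\hn(G)=K_1\varphi\cot\theta-K_2\sin\theta$. We can thus fix $K_2$, independently of $K_1$, so that $K_1\varphi\ge1$ at a boundary maximum.

In the interior, the Codazzi equation gives $\Delta_fJ=-|\II|^2(J-1)+O(1+|\II|)$. Moreover $\Delta_fu=0$, so $\Delta_fG$ is bounded independently of $K_1$. At an interior maximum we have $d\log\varphi=d\log J+dG$, and \eqref{eq:jacobi} yields
\[
 0\ge\frac{|\II|^2}{J}-\frac{2|\Phi|}{J}|\II||dG|+|dG|^2-O(1+|\II|+|dG|).
\]
The quadratic form is uniformly positive definite because $\Phi^2\le J/2$. Hence $|dG|$ is bounded at that point, independently of $K_1$. Since $|du|^2_{g''}=1-\varphi^2$, a large $K_1$ forces $\varphi\ge1/2$ there. In either case $\varphi$ is bounded below at the maximum, and so $W$ is bounded on $M$.
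\end{proof}

\subsection{The Dirac boundary problem}\label{sec:dirac}

Let $g'$ be a metric on the spin manifold $M$. On $\Lambda^*\R^n$, put
\[
 c(\xi):=\xi\wedge{}-\iota_\xi,\qquad\bar c(\xi):=\xi\wedge{}+\iota_\xi.
\]
Let $\mathrm{Spin}(n)$ act through $c$, and let $\mathcal S$ be the associated real $\mathbb Z_2$-graded bundle. It carries a skew-adjoint Clifford action $c$ of $TM$ and a parallel self-adjoint action $\bar c$ of the fixed space $\R^n$. The two actions anticommute, and $\bar c(\xi)^2=|\xi|^2$. The Dirac operator $\mathsf D$ satisfies $\mathsf D^2=\nabla^*\nabla+R_{g'}/4$.

For a smooth map $N:\Sigma\to\Sph^{n-1}$, the condition
\begin{equation}\label{eq:bc}
 c(\nu)\psi=\bar c(N)\psi\quad\text{on }\Sigma
\end{equation}
is a local self-adjoint elliptic boundary condition \cite{BB}, and it respects the grading. The index of $\mathsf D$ from even to odd sections is $\pm\deg N$. This is the standard index formula of scalar--mean comparison; compare \cite{Lott,Baer}. In the present form it follows from Witten's deformation \cite{Witten}. Extend $N$ to a map $\widetilde N:M\to\R^n$ with nondegenerate zeros. For $T>0$, the expansion of $\|(\mathsf D+T\bar c(\widetilde N))\psi\|_2^2$ has the nonnegative boundary term $T\int_\Sigma|\psi|^2$. The index therefore localizes at the zeros as $T\to\infty$, and counts them with signs.

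The next lemma uses the weighted Lichnerowicz formula, for which see \cite{BO}.

\begin{lemma}\label{lem:spinor}
Let $m=e^{-f}dV_{g'}$, and suppose that $\deg N\ne0$. There is a nonzero smooth section $\psi$ that satisfies \eqref{eq:bc} and $\mathsf D(e^{-f/2}\psi)=0$. Put $w:=|\psi|^2$. At each boundary point, the formula
\begin{equation}\label{eq:O}
 w\,\langle O_\psi X,\xi\rangle=\langle c(X)\psi,\bar c(\xi)\psi\rangle\qquad(X\in T\Sigma,\ \xi\in\R^n)
\end{equation}
defines a contraction $O_\psi:T\Sigma\to N^\perp$, where we take $O_\psi=0$ if $w=0$. Moreover,
\begin{equation}\label{eq:w}
 \Delta_mw=2|\nabla\psi|^2+\tfrac12R(g',m)w,\qquad
 \nu(w)=-\bigl(H(g',m)-\langle dN,O_\psi\rangle\bigr)w.
\end{equation}
\end{lemma}

\begin{proof}
The index formula gives a nonzero harmonic section $\psi_0$ satisfying \eqref{eq:bc}. Put $\psi:=e^{f/2}\psi_0$. The map $O_\psi$ is a contraction by Cauchy--Schwarz, and its image is orthogonal to $N$ by \eqref{eq:bc}.

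Let $e_i$ be an orthonormal frame of $T\Sigma$. Differentiate \eqref{eq:bc} for $\psi_0$ along $e_i$, pair with $c(e_i)\psi_0$, and sum. This gives
\[
 2\sum_i\langle c(\nu)\nabla_i\psi_0,c(e_i)\psi_0\rangle=\bigl(\langle dN,O_\psi\rangle-H_{g'}\bigr)|\psi_0|^2.
\]
By the Dirac equation, the left side is $\nu(|\psi_0|^2)$. In the interior, $\Delta|\psi_0|^2=2|\nabla\psi_0|^2+\frac12R_{g'}|\psi_0|^2$. Substituting $\psi_0=e^{-f/2}\psi$ into these two formulas gives \eqref{eq:w}.
\end{proof}

\subsection{The conformal equation}

From now on, $(M,g,F)$ satisfies the hypotheses of Theorem~\ref{thm:main}, and $b$ is given by \eqref{eq:b}. The model cap is the unit ball in $\R^n$ with the metric $s_0^{-2}|dx|^2$, where
\begin{equation}\label{eq:model}
 v_0(x):=\tfrac12(|x|^2-1),\qquad s_0:=1+bv_0.
\end{equation}
Fix a smooth function $\beta:\R\to[0,1]$ that vanishes on $(-\infty,-3]$ and equals one on $[-2,\infty)$. This cutoff keeps the conformal factor close to one, however large $M$ is.

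\begin{lemma}\label{lem:conformal}
There is a smooth $v:M\to[-3,1]$ such that $s:=1+bv$ and $h:=s^2g$ satisfy
\begin{equation}\label{eq:v}
 s\Delta_hv-\frac{nb}2|dv|_h^2=n\Bigl(1-\frac b2\Bigr)\beta(v)\quad\text{in }M,\qquad
 \nu_h(v)=1-v\quad\text{on }\Sigma.
\end{equation}
Consequently,
\begin{equation}\label{eq:hdata}
 R_h\ge0,\qquad H_h\ge\frac{n-1}{s}-\frac{(n-1)bv}{s}.
\end{equation}
\end{lemma}

\begin{proof}
In terms of $u=s^{(n-2)/2}$, problem \eqref{eq:v} is the semilinear problem
\[
 \frac{4(n-1)}{n-2}\Delta_gu=C\beta(v)u,\qquad\nu_g(u)=\frac{n-2}2\,b(1-v)u.
\]
The constants $v=-3$ and $v=1$ give a subsolution and a supersolution. Monotone iteration produces a smooth solution between them. The conformal transformation laws then read
\[
 s^2R_h=R_g-C\beta(v),\qquad sH_h=H_g+(n-1)b(1-v),
\]
and \eqref{eq:hdata} follows from $R_g\ge C$ and \eqref{eq:b}.
\end{proof}

\section{Coordinates and the boundary map}\label{sec:coordinates}

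Fix
\[
 \alpha:=\frac\pi{18},\qquad t:=\tan\alpha,\qquad\tau:=\sqrt{1+t^2},\qquad m:=dV_h.
\]
For a map $x:M\to\R^n$, put
\[
 \hg:=h+t^2\sum_kdx_k^2,\qquad\mathsf a_{jk}:=\langle dx_j,dx_k\rangle_h,\qquad y:=x|_\Sigma-F.
\]
On $\Sigma$ we use the following functions. Norms and adjoints refer to $\hg$ unless another metric is indicated, and $O:T_p\Sigma\to\R^n$ is a contraction.
\begin{equation}\label{eq:defects}
\begin{aligned}
 \dev&:=|y|+|dy|+|\tau^2dF^*dF-I|,&
 \ell&:=n-1-|dF|_g^2,\\
 \ee(O)&:=n-1+\tau^2|dF|^2-2\tau\langle dF,O\rangle,&\qquad
 \mu&:=\tau^2\langle dF,dy\rangle-(n-1)\langle F,y\rangle.
\end{aligned}
\end{equation}
The Lipschitz hypothesis gives $\ell\ge0$. Also $\ee(O)\ge|O-\tau dF|^2$, with equality if $O$ is an isometric embedding. The linear expression in \eqref{eq:strategy} is
\begin{equation}\label{eq:L}
 \mathcal L:=\frac{\mu}{1-b}-(n-1)v.
\end{equation}

Everything that the later sections need from the construction is contained in the next proposition.

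\begin{proposition}\label{prop:coordinates}
If $b$ is sufficiently small, there are a smooth map $x:M\to\R^n$, a smooth map $N:\Sigma\to\Sph^{n-1}$ homotopic to $F$, and smooth vector fields $U_1,\dots,U_n$ with the following properties.
\begin{enumerate}
\item[(i)] $|x|\le K$ on $M$. On $\Sigma$, $\dev\le K$ and $|N-F|\le K\dev$.
\item[(ii)] $\Div_mU_k=0$ and $h^{-1}-\hg^{-1}=\sum_kU_k\otimes U_k$. The numbers $dx_j(U_k)$ are universal smooth functions of $\mathsf a$, equal to $(t/\tau)\delta_{jk}$ at $\mathsf a=I$.
\item[(iii)] $R(\hg,m)\ge0$ on $M$, and $R(\hg,m)\ge c|\Hess_hx|^2$ wherever $|\mathsf a-I|\le1/2$. If $R(\hg,m)$ vanishes identically, so does $\Hess_hx$.
\item[(iv)] At boundary points where $\dev\le c$, we have $|\mathsf a-I|+|dx(\nu_h)-F|\le K\dev$.
\item[(v)] There is $K_0=K_0(n)$ such that, for every $p\in\Sigma$ and every contraction $O:(T_p\Sigma,\hg)\to N(p)^\perp$,
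\begin{equation}\label{eq:boundary}
 H(\hg,m)-\langle dN,O\rangle\ge\tau b\mathcal L+c\bigl(\ell+\dev^2+\ee(O)\bigr)-K_0bv^2.
\end{equation}
\end{enumerate}
\end{proposition}

We first define the graphs. We then compute the effect of one graph on the boundary comparison, iterate the result, and make a final correction of order $b$ to the boundary map.

\subsection{The successive graphs}

Start with $g_0:=h$ and $N_0:=F$. Suppose that $g_{k-1}$ and $N_{k-1}:\Sigma\to\Sph^{n-1}$ have been defined. The $k$th step depends on a constant $\lambda_k\in(0,\alpha/3]$, to be chosen in Lemma~\ref{lem:iteration}.

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. In $\R^n\oplus\R$, the graph of $\xi\mapsto t\xi^k$ has unit normal $\mathbf e:=(-\sin\alpha\,e_k,\cos\alpha)$. Identify $\mathbf e^\perp$ isometrically with $\R^n$ by sending $(\cos\alpha\,e_k,\sin\alpha)$ to $e_k$ and fixing the other $e_j$. For an unknown function $x_k$, define on $\Sigma$
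\begin{equation}\label{eq:P}
 a_k:=\lambda_k(x_k-F_k),\qquad
 P_k:=(\cos a_k\,N_{k-1},\ \sin a_k)=\sin\theta_k\,N_k-\cos\theta_k\,\mathbf e.
\end{equation}
The last equality defines an angle $\theta_k\in(0,\pi)$ and a unit vector $N_k\in\mathbf e^\perp\cong\R^n$. Explicitly,
\[
 \cos\theta_k=\sin\alpha\cos a_k\,\langle N_{k-1},e_k\rangle-\cos\alpha\sin a_k.
\]
Put $V:=(-\sin a_k\,N_{k-1},\cos a_k)$. If $|x_k|\le2+\alpha/\lambda_k$, then $|a_k|\le2\alpha$, and hence
\begin{equation}\label{eq:angles}
 |\cos\theta_k|\le\frac12,\qquad-\frac{\partial\cos\theta_k}{\partial a_k}=\langle V,\mathbf e\rangle\ge\frac{\sqrt3}2.
\end{equation}
At $x_k=\pm(2+\alpha/\lambda_k)$ we have $\pm a_k>\alpha$, so that $\pm\cos\theta_k<0$.

Lemma~\ref{lem:existence}, applied to $u=tx_k$ and $g'=g_{k-1}$, now gives a smooth solution in this range of
\begin{equation}\label{eq:capillary}
 \Div_mU_k=0,\qquad\langle U_k,\nu\rangle=\cos\theta_k,\qquad
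 U_k:=\frac{t\nabla x_k}{\sqrt{1+t^2|dx_k|^2}}.
\end{equation}
All metric operations in \eqref{eq:capillary} refer to $g_{k-1}$. Set $g_k:=g_{k-1}+t^2dx_k^2$.

The vector $N_k$ is a smooth function of $F,y_1,\dots,y_k$. Let $L_k$ be the diagonal matrix whose first $k$ entries are $\tau$ and whose other entries are one. If $y_1=\dots=y_k=0$, then
\begin{equation}\label{eq:modelN}
 N_k=\frac{L_k^{-1}F}{|L_k^{-1}F|},\qquad\sin\theta_k=\frac{|L_k^{-1}F|}{|L_{k-1}^{-1}F|}.
\end{equation}
When $(M,h)$ is the Euclidean unit ball and $F$ is the identity, the coordinate functions solve \eqref{eq:capillary}. In that case $(M,g_k)$ is the image of the ball under $L_k$, and $N_k$ is its Gauss map.

\subsection{The effect of one graph}

For a contraction $O:(T_p\Sigma,g_k)\to N_k^\perp$, define
\[
 B_k(O):=H(g_k,m)-\langle dN_k,O\rangle_{g_k}.
\]
In this subsection and the next, differentials are taken along $\Sigma$. For a covector $\xi$, put $\mathcal A(\xi):=t\xi/(1+t^2|\xi|^2_{g_{k-1}})^{1/2}$.

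\begin{lemma}\label{lem:step}
For every such $O$ there is a contraction $O^-:(T_p\Sigma,g_{k-1})\to N_{k-1}^\perp$ with
\begin{equation}\label{eq:step}
\begin{aligned}
 \sin\theta_k\,B_k(O)={}&\cos a_k\,B_{k-1}(O^-)+(1-\cos a_k)B_{k-1}(0)\\
 &+\frac{\lambda_k}{\langle V,\mathbf e\rangle}
 \bigl\langle dy_k,\ \sin\theta_k\,\mathcal A(dx_k)-\sin\alpha\,\langle O^-,e_k\rangle\bigr\rangle_{g_{k-1}}.
\end{aligned}
\end{equation}
In a $g_{k-1}$-orthonormal basis, $O$ is a universal smooth function of $O^-$, $N_{k-1}$, $a_k$, and $dx_k$.
\end{lemma}

\begin{proof}
Identify $(T_p\Sigma,g_k)$ with the tangent space to the graph $\widehat\Sigma$ of $tx_k|_\Sigma$. Define
\[
 \widetilde O:T_p\Sigma\oplus\R\longrightarrow P_k^\perp,\qquad
 \widetilde O|_{T\widehat\Sigma}=O,\qquad
 \widetilde O\eta=\Xi:=\cos\theta_k\,N_k+\sin\theta_k\,\mathbf e.
\]
The unit vector $\Xi$ is orthogonal to the image of $O$, so $\widetilde O$ is a contraction. Differentiating the two expressions in \eqref{eq:P} gives
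\[
 dP_k=\sin\theta_k\,dN_k+\Xi\,d\theta_k=\cos a_k\,dN_{k-1}+V\,da_k.
\]
The first expression and \eqref{eq:graphH} show that
\[
 \sin\theta_k\,B_k(O)=H(g_{k-1},m)-\langle dP_k,\widetilde O\rangle.
\]
Since $P_k^\perp=N_{k-1}^\perp\oplus\R V$, we can write $\widetilde O|_{T_p\Sigma}=O^-+V\otimes\omega$, where $O^-$ is a contraction and $\omega$ is a covector. The map $dP_k$ vanishes on vertical vectors, so the second expression gives
\[
 \langle dP_k,\widetilde O\rangle=\cos a_k\,\langle dN_{k-1},O^-\rangle+\lambda_k\langle dy_k,\omega\rangle.
\]
For $X\in T_p\Sigma$ we have $\langle\widetilde OX,\mathbf e\rangle=\sin\theta_k\langle X,\eta\rangle=-\sin\theta_k\,\mathcal A(dx_k)(X)$. Hence
\begin{equation}\label{eq:omega}
 \langle V,\mathbf e\rangle\,\omega=\sin\alpha\,\langle O^-,e_k\rangle-\sin\theta_k\,\mathcal A(dx_k),
\end{equation}
and \eqref{eq:step} follows. Finally, the orthogonal projection $\pi:T_p\Sigma\to T\widehat\Sigma$ is invertible, and
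\[
 O(\pi X)=O^-X+\omega(X)V-\langle X,\eta\rangle\Xi.
\]
Together with \eqref{eq:omega}, this proves the last assertion.
\end{proof}

\subsection{Iterating the boundary inequality}

Put $\rho_k:=\prod_{j\le k}(\cos a_j/\sin\theta_j)$. With norms and adjoints taken in $g_k$, define
\[
 \dev_k(O):=|O-L_kdF|+|(L_kdF)^*(L_kdF)-I|+\sum_{j\le k}\bigl(|y_j|+|dy_j|\bigr).
\]

\begin{lemma}\label{lem:iteration}
The constants $\lambda_1,\dots,\lambda_n$ can be chosen, depending only on $n$, so that for small $b$
\begin{equation}\label{eq:iteration}
 B_k(O)\ge-\frac{(n-1)\rho_k\,bv}{s}+c\bigl(\ell+\dev_k(O)^2\bigr)-Kb^2v^2
\end{equation}
for $0\le k\le n$ and every contraction $O:(T_p\Sigma,g_k)\to N_k^\perp$.
\end{lemma}

\begin{proof}
For $k=0$, the map $A:=s\,dF$ is a contraction with respect to $h$, and $|A|_h^2=n-1-\ell$. Therefore
\[
 n-1-\langle A,O\rangle\ge\tfrac12|A-O|^2+\tfrac12\ell,\qquad|A^*A-I|\le\ell\le n-1.
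\]
Since $A-dF=O(b|v|)$, inequality \eqref{eq:iteration} follows from \eqref{eq:hdata}.

Assume the result for $k-1$, and abbreviate $d:=\dev_{k-1}(O^-)$. We have $\dev_{k-1}(0)\ge c$, so $B_{k-1}(0)\ge c$ for small $b$. Thus the second term on the right of \eqref{eq:step} is at least $ca_k^2$.

To estimate the third term, we first examine the exact case $d=0$, $y_k=0$, $dy_k=0$. Then $L_{k-1}dF$ identifies $T_p\Sigma$ isometrically with $N_{k-1}^\perp$, and so it identifies $T_p\Sigma\oplus\R$ with $P_k^\perp$. Under this identification, $T\widehat\Sigma=P_k^\perp\cap\mathbf e^\perp$ and $\eta=\Xi$. Formula \eqref{eq:omega} gives $\omega=0$, and $\widetilde O$ is the identity. It follows that $O=L_kdF$ and $\dev_k(O)=0$.

In general, $L_{k-1}dF$ takes values in $(L_{k-1}^{-1}F)^\perp$, and it lies within distance $d$ of an isometry onto that space. So the data at level $k-1$ lie within $Kd$ of exact data. By smooth dependence,
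\begin{equation}\label{eq:mismatch}
 \bigl|\sin\theta_k\,\mathcal A(dF_k)-\sin\alpha\,\langle O^-,e_k\rangle\bigr|\le K(d+|a_k|),
\end{equation}
where $K$ does not depend on $\lambda_k$. Here and below, $|dy_k|$ is the $g_{k-1}$-norm.

Let $Q$ denote the inner product in the last line of \eqref{eq:step}. As $|dy_k|\to\infty$, the ratio $\langle dy_k,\mathcal A(dx_k)\rangle/|dy_k|$ tends to one uniformly, because $|dF_k|\le2$. Since $\sin\theta_k-\sin\alpha>1/2$, there is a universal $L\ge1$ such that $Q\ge1$ when $|dy_k|\ge L$. When $|dy_k|\le L$, the strong monotonicity of $\mathcal A$ on bounded sets and \eqref{eq:mismatch} give $Q\ge c|dy_k|^2-K(d^2+a_k^2)$. In both cases the third term of \eqref{eq:step} is at least
\[
 c\lambda_k\min\{|dy_k|^2,1\}-K\lambda_k(d^2+a_k^2),
\]
with constants independent of $\lambda_k$. Fix $\lambda_k$ so small that the negative part uses at most half of the terms $cd^2$ and $ca_k^2$ already obtained. We conclude that
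\[
 B_k(O)\ge-\frac{(n-1)\rho_k\,bv}{s}+c\bigl(\ell+d^2+y_k^2+\min\{|dy_k|^2,1\}\bigr)-Kb^2v^2.
\]

It remains to check that $\dev_k(O)\le K(d+|y_k|+\min\{|dy_k|,1\})$. If $|dy_k|\le1$, this follows from the exact case and the last assertion of Lemma~\ref{lem:step}. Otherwise it follows from $\dev_k(O)\le K$, which holds because $|y_j|\le K$ and $|dx_j|_{g_k}\le1/t$ for $j\le k$.
\end{proof}

\subsection{Completion of the construction}

\begin{proof}[Proof of Proposition~\ref{prop:coordinates}]
Use the functions $x_k$ and the fields $U_k$ just constructed, so that $\hg=g_n$. Define
\[
 N:=\frac{N_n-\gamma y}{|N_n-\gamma y|},\qquad\gamma:=\frac{\tau^2b}{1-b}.
\]
Since $y$ is bounded, $N$ is well defined for small $b$. Both $N_n$ and $N$ are smooth functions of $(F,y)$ that equal $F$ at $y=0$, by \eqref{eq:modelN}. Scaling $y$ to zero gives a homotopy from $N$ to $F$. This description and the bound $|dx_k|_{\hg}\le1/t$ also prove (i).

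The rank-one inversion formula $g_k^{-1}=g_{k-1}^{-1}-U_k\otimes U_k$ and \eqref{eq:capillary} prove (ii). By \eqref{eq:graphR} and \eqref{eq:hdata},
\[
 R(\hg,m)\ge\sum_k|\II_k|^2,
\]
where $\II_k$ is a nonzero multiple of $\Hess_{g_{k-1}}x_k$. The connections of $g_k$ and $g_{k-1}$ differ by a term linear in this Hessian. All coefficients and their relevant inverses are uniformly bounded where $|\mathsf a-I|\le1/2$. Induction on $k$ gives (iii).

Suppose that $\dev$ is small at a boundary point. On $T_p\Sigma$ we have $g_k=\hg-t^2\sum_{j>k}dx_j^2$. Hence these metrics, the tangential differentials $d_\Sigma x_k$, and the angles $\theta_k$ lie within $K\dev$ of their values for the Euclidean ball at the point $F(p)$. The boundary condition can be written as
\[
 t\,\nu_{g_{k-1}}(x_k)=\cot\theta_k\,\bigl(1+t^2|d_\Sigma x_k|^2_{g_{k-1}}\bigr)^{1/2}.
\]
It determines the full differentials $dx_1,\dots,dx_n$ successively, as smooth functions of those data. For the ball, $\mathsf a=I$ and $dx(\nu_h)=F$. This proves (iv).

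For (v), first let $O'$ be an isometry onto $N_n^\perp$. Then $|O'-\tau dF|^2=\ee(O')$, and $\rho_n=\tau+O(|y|)$ by \eqref{eq:modelN}. For small $b$, Lemma~\ref{lem:iteration} therefore gives
\begin{equation}\label{eq:affine}
 B_n(O')\ge-(n-1)\tau bv+c\bigl(\ell+\dev^2+\ee(O')\bigr)-Kbv^2.
\end{equation}
Both sides are affine in $O'$. Every contraction into $N_n^\perp$ is a convex combination of isometries, so \eqref{eq:affine} holds for all such contractions.

Now let $O$ be a contraction into $N^\perp$, and let $O'$ be its projection to $N_n^\perp$. Then $\langle dN_n,O'\rangle=\langle dN_n,O\rangle$. Also $\ee(O')=\ee(O)+O(b\dev^2)$, because $|O^*N_n|\le Kb\dev$ and $|dF^*N_n|\le K\dev$. Using $dN_n=dF+O(\dev)$ and $|O-\tau dF|^2\le\ee(O)$, we find
\[
 \langle dN,O\rangle=\frac{\langle dN_n,O\rangle-\gamma\langle dy,O\rangle}{|N_n-\gamma y|}
 =\langle dN_n,O\rangle-\frac\gamma\tau\,\mu+O\bigl(b(\dev^2+\ee(O))\bigr).
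\]
Since $\gamma/\tau=\tau b/(1-b)$, this formula and \eqref{eq:affine} give \eqref{eq:boundary} for small $b$.
\end{proof}

\section{The energy and the quadratic estimates}\label{sec:energy}

\subsection{The energy inequality}

Apply Lemma~\ref{lem:spinor} to $\hg$, $m$, and $N$, and write $m=e^{-f}dV_{\hg}$. We keep the notation $\psi$ and $w$, abbreviate $\ee:=\ee(O_\psi)$, and let $\hn$ be the outward $\hg$-unit normal. By \eqref{eq:boundary}, the function
\begin{equation}\label{eq:Pdef}
 \mathcal P:=H(\hg,m)-\langle dN,O_\psi\rangle-\tau b\mathcal L+K_0bv^2
\end{equation}
satisfies $\mathcal P\ge c(\ell+\dev^2+\ee)$. Define
\[
 \En:=\int_M\bigl(|\nabla\psi|_{\hg}^2+R(\hg,m)w\bigr)\,dm+\int_\Sigma\mathcal Pw\,dm_\Sigma.
\]
Every term is nonnegative. Integrating \eqref{eq:w} over $M$ gives
\begin{equation}\label{eq:budget}
 \tfrac12\En\le b\int_\Sigma\bigl(K_0v^2-\tau\mathcal L\bigr)w\,dm_\Sigma.
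\end{equation}
Our aim is to bound this last integral by $K\En$.

\subsection{The region of small distortion}

On the open set $\Omega:=\{|\mathsf a-I|<1/2\}$, the functions $x_k$ are local coordinates, and $\delta:=\sum_kdx_k^2$ is a flat metric. We do not claim that $x$ is injective on $\Omega$. From here on, $D$, $\Div$, $\Delta$, $\nu$, dots, traces, and the measures $dx$ and $dA$ refer to $\delta$. Write
\[
 h=\delta+q,\qquad\hg=\tau^2(\delta+\hq),\qquad\hq:=\tau^{-2}q.
\]
On $\Omega$ these three metrics are uniformly equivalent, and $f$ is bounded.

Let $\chi\in[0,1]$ be a fixed smooth function of $\mathsf a$ that equals one where $|\mathsf a-I|\le1/8$ and vanishes where $|\mathsf a-I|\ge1/4$. By Proposition~\ref{prop:coordinates}(iii),
\begin{equation}\label{eq:hessian}
 \int_\Omega\Bigl(|\nabla\psi|^2+\bigl(|\Hess_hx|^2+|Dq|^2+|Df|^2+|D\chi|^2\bigr)w\Bigr)dx\le K\En.
\end{equation}
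We compare the conformal factor and the spinor with their model values by means of
\[
 z:=v-v_0(x),\qquad\Theta(X):=\tau\,\bar c(dx(X))\psi-c(X)\psi\quad(X\in TM).
\]
On $\Omega$ we have $|z|\le K$ and $|\Theta|\le K|\psi|$.

By Proposition~\ref{prop:coordinates}(iv), $\dev\ge c$ at every boundary point where $\chi\ne1$. On $\Sigma\cap\Omega$,
\begin{equation}\label{eq:jets}
 |q|+|x-F|+|\nu-F|+|\tau\,dx(\hn)-N|\le K\dev,\qquad|\Theta|^2\le K(\ee+\dev^2)w.
\end{equation}
The first estimate follows from (i) and (iv) when $\dev$ is small, and it is trivial otherwise. For the second, \eqref{eq:O} shows that $\sum_i|\tau\bar c(dF(e_i))\psi-c(e_i)\psi|^2=\ee w$ for a $\hg$-orthonormal frame of $T\Sigma$. The normal component of $\Theta$ is controlled by \eqref{eq:bc} and the first estimate.

Collect the small interior quantities in
\[
 \sm:=|\nabla\psi|+|\Theta|+\bigl(|q|+|z|+|Dz|+|\Hess_hx|\bigr)|\psi|.
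\]

\begin{lemma}\label{lem:quadratic}
For small $b$,
\[
 \int_\Omega\chi^2\sm^2\,dx+\int_\Sigma\bigl(\ell+\dev^2+\ee+v^2\bigr)w\,dm_\Sigma\le K\En.
\]
\end{lemma}

\begin{proof}
The position vector field $x$ is bounded and has divergence $n$. For a locally Lipschitz function $u$, integrate $\Div(\chi^2u^2x)$ and use Cauchy--Schwarz. This gives
\begin{equation}\label{eq:poincare}
 \int_\Omega\chi^2u^2\,dx\le K\int_\Omega|D(\chi u)|^2\,dx+K\int_\Sigma\chi^2u^2\,dA.
\end{equation}
This is the only Poincar\'e inequality we need. Apply it to $u=|q||\psi|$ and to $u=|\Theta|$. Both functions are at most $K|\psi|$, and their gradients are at most $K(|\nabla\psi|+|\Hess_hx||\psi|)$. By \eqref{eq:hessian} and \eqref{eq:jets},
\begin{equation}\label{eq:qTheta}
 \int_\Omega\chi^2\bigl(|q|^2w+|\Theta|^2\bigr)dx\le K\En.
\end{equation}

Next rewrite \eqref{eq:v} as
\begin{equation}\label{eq:vexpanded}
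 \Delta_hv=n+\frac{nb}{s}\Bigl(\tfrac12|dv|_h^2-\tfrac12|x|^2-z\Bigr)+\epsilon,\qquad
 \epsilon:=\frac ns\Bigl(1-\frac b2\Bigr)(\beta(v)-1).
\end{equation}
Where $\epsilon\ne0$, we have $\epsilon<0$ and $z\le-3/2$. Thus $z\epsilon\ge0$ and $|\epsilon|\le Kz^2$. Since $\Delta_h(v_0(x))=n+O(|q|+|\Hess_hx|)$, we obtain
\[
 \Delta_hz=\epsilon+O\bigl(|q|+|\Hess_hx|\bigr)+O\bigl(b(|z|+|Dz|+|Dz|^2)\bigr).
\]
On $\Sigma\cap\Omega$, the Robin condition and \eqref{eq:jets} give $\nu_h(z)=-z+O(\dev)$. Put
\[
 Z_0:=\int_\Omega\chi^2wz^2\,dx,\qquad Z_1:=\int_\Omega\chi^2w|Dz|^2\,dx+\int_\Sigma\chi^2wz^2\,dA.
\]
Multiply the equation for $z$ by $\chi^2wz$ and integrate by parts in the metric $h$. The term in $\epsilon$ has a favorable sign. Since $z$ is bounded, \eqref{eq:hessian} and \eqref{eq:qTheta} give
\[
 Z_1\le K\sqrt{\En}\,\sqrt{Z_0+Z_1}+Kb(Z_0+Z_1).
\]
Inequality \eqref{eq:poincare} with $u=z|\psi|$ gives $Z_0\le K(Z_1+\En)$. Hence $Z_0+Z_1\le K\En$ for small $b$. Finally, $v^2\le K(\chi^2z^2+\dev^2)$ on all of $\Sigma$, and the remaining boundary terms are controlled by $\mathcal P$.
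\end{proof}

\section{The weighted boundary integral}\label{sec:linear}

It remains to estimate the integral of $\mathcal Lw$. For two numbers, write $A\equiv A'$ if $|A-A'|\le K\En$. Put
\[
 \IM(u):=\int_\Omega\chi^2wu\,dx,\qquad\IS(u):=\int_\Sigma\chi^2wu\,dA.
\]
By Lemma~\ref{lem:quadratic}, we may discard interior integrands of size $\chi^2\sm^2$ and boundary integrands of size $(\ell+\dev^2+\ee+v^2)w$. We may also discard $\chi|D\chi||\psi|(|\psi|+\sm)$. Indeed, $|q|\ge c$ on the support of $D\chi$, so $|\psi|\le K\sm$ there, and \eqref{eq:hessian} applies. In particular, every smooth vector field with $|\xi|\le K(1+|Dz|)$ satisfies
\begin{equation}\label{eq:div}
 \IM(\Div\xi)+\int_\Omega\chi^2\,\xi\cdot Dw\,dx\equiv\IS(\xi\cdot\nu).
\end{equation}
We write $\tr_\Sigma q$ for the tangential trace, so that $\tr q=\tr_\Sigma q+q_{\nu\nu}$ on $\Sigma$.

\subsection{A weighted form of the linearized scalar curvature equation}

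Let $\zeta$ be a smooth radial function on $\R^n$ that vanishes on the unit sphere, and write $\zeta'$ for its radial derivative. Assume that its $C^3$ norm on the range of $x$ is at most $K$. We regard $\zeta$ as a function on $\Omega$ through $x$.

\begin{proposition}\label{prop:linearized}
For every such $\zeta$,
\begin{equation}\label{eq:linearized}
 \IM\bigl(\Delta\zeta\,\tr q-D^2\zeta:q\bigr)\equiv\zeta'(1)\,\IS(\tr_\Sigma q).
\end{equation}
\end{proposition}

Formally, this is the linearized scalar curvature equation tested against $\zeta$; compare \cite[Section~5.3]{ZZ}. A direct test is not available here. It would leave derivatives of $q$ on $\Sigma$, where $\zeta(x)$ need not vanish, and we have no control of these derivatives. Instead we combine two first-order identities, one for the spinor and one for the fields $U_k$. Both rely on the following fact about the weight.

\begin{lemma}\label{lem:weight}
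We have
\begin{equation}\label{eq:weight}
 \int_\Omega\chi^2D\zeta\cdot Dw\,dx\equiv0,\qquad\IM(\Delta\zeta)\equiv\IS\bigl(\zeta'(|x|)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Changing the metric and the measure costs $|q||Dw|\le K\sm^2$. Hence
\[
 \tau^{-2}\int_\Omega\chi^2D\zeta\cdot Dw\,dx\equiv\int_M\chi^2\langle d\zeta,dw\rangle_{\hg}\,dm
 \equiv\int_\Sigma\chi^2\zeta\,\hn(w)\,dm_\Sigma-\int_M\chi^2\zeta\,\Delta_mw\,dm.
\]
The last integral is $O(\En)$ by \eqref{eq:w}. On $\Sigma$ we have $|\zeta|\le K\dev$. By \eqref{eq:w} and \eqref{eq:Pdef}, we also have $|\hn(w)|\le K(\mathcal P+\dev+|v|)w$. So the boundary integral is $O(\En)$ as well. The second assertion follows from \eqref{eq:div}, since $D\zeta\cdot\nu=\zeta'(|x|)+O(\dev^2)$ by \eqref{eq:jets}.
\end{proof}

\begin{lemma}\label{lem:spinoridentity}
We have
\begin{equation}\label{eq:S}
 \IM\bigl(\tau^2\Delta\zeta\,\tr q-D^2\zeta:q\bigr)\equiv\zeta'(1)\,\IS\bigl(t^2\tr q+\tr_\Sigma q\bigr).
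\end{equation}
\end{lemma}

\begin{proof}
\emph{A divergence formula.}
Put $\psi_0:=e^{-f/2}\psi$ and $w_0:=|\psi_0|^2$, so that $\mathsf D\psi_0=0$ and $|\nabla\psi_0|\le K\sm$ on $\Omega$. Let $e_i$ be a $\hg$-orthonormal frame, and write
\[
 c_i:=c(e_i),\qquad X_i:=\tau\,dx(e_i),\qquad Z:=(D\zeta)(x),\qquad Z_i:=dZ(e_i)=\tau^{-1}D^2\zeta\,X_i.
\]
Thus $X_i$, $Z$, and $Z_i$ take values in $\R^n$. Define a vector field $Y$ by
\[
 \langle Y,e_i\rangle_{\hg}:=\sum_{j\ne i}\langle c_ic_j\bar c(X_j)\psi_0,\bar c(Z)\psi_0\rangle.
\]
This definition does not depend on the frame. In the divergence of $Y$, the Hessian of $x$ drops out by symmetry. The Dirac equation gives $\sum_{i\ne j}c_ic_j\nabla_i\psi_0=-\nabla_j\psi_0$ for each $j$. Therefore
\begin{align*}
 \Div_{\hg}Y={}&\sum_{i\ne j}\langle c_ic_j\bar c(X_j)\psi_0,\bar c(Z_i)\psi_0\rangle\\
 &+2\sum_j\bigl\langle\nabla_j\psi_0,\ \bar c(Z)\bar c(X_j)\psi_0-(Z\cdot X_j)\psi_0\bigr\rangle.
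\end{align*}
In the second sum, replace $\bar c(X_j)\psi_0$ by $c_j\psi_0$. The error is $O(|\nabla\psi_0||\Theta|)$, and the resulting term vanishes:
\[
 \sum_j\langle\nabla_j\psi_0,\bar c(Z)c_j\psi_0\rangle=\langle\mathsf D\psi_0,\bar c(Z)\psi_0\rangle=0.
\]
So the second line equals $-\tau\langle d\zeta,dw_0\rangle_{\hg}+O(\sm^2)$.

\smallskip\noindent\emph{The algebraic terms.}
At a point of $\Omega$, use the polar decomposition of $\tau\,dx$ to identify $(T_pM,\hg)$ with $\R^n$. Then $X_j=Se_j$, where
\[
 S=(I+\hq)^{-1/2}=I-\tfrac12\hq+O(|q|^2).
\]
The fiber of $\mathcal S$, with its two actions, becomes $\Lambda^*\R^n$, and $\bar c(e_j)-c_j=2\iota_{e_j}$. Hence the part $\psi'$ of $\psi_0$ of positive degree satisfies $|\psi'|\le K(|\Theta|+|q||\psi|)$.

Choose the frame to diagonalize $D^2\zeta$. For $S=I$, the operator $\sum_{i\ne j}\bar c(Z_i)c_ic_j\bar c(X_j)$ is then diagonal in the monomial basis of $\Lambda^*\R^n$. Consequently the first sum equals $w_0$ times its value on the form $1$, up to an error $O(|\psi'|^2+|q||\psi||\psi'|)$. For vectors $\xi,\xi'$, viewed as one-forms, and $i\ne j$,
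\[
 \langle c_ic_j\xi,\xi'\rangle=\xi_i\xi'_j-\xi_j\xi'_i.
\]
The value on $1$ is therefore $-\tau^{-1}\bigl(\tr S\,\tr(D^2\zeta\,S)-\tr(D^2\zeta\,S^2)\bigr)$. Expanding in $\hq$ gives
\begin{equation}\label{eq:divY}
\begin{aligned}
 -\tau\Div_{\hg}Y={}&w_0\Bigl((n-1)\Delta\zeta-\tfrac12\Delta\zeta\,\tr\hq-\tfrac{n-2}2D^2\zeta:\hq\Bigr)\\
 &+\tau^2\langle d\zeta,dw_0\rangle_{\hg}+O(\sm^2).
\end{aligned}
\end{equation}

On $\Sigma$, use a frame that contains $\hn$. By \eqref{eq:jets}, $Z=\zeta'(|x|)\hn$ up to a tangential error $O(\dev)$ and a normal error $O(\dev^2)$. The operator in $\langle Y,\hn\rangle_{\hg}$ is again diagonal, up to $O(\dev)$. The same calculation yields
\begin{equation}\label{eq:fluxY}
 -\langle Y,\hn\rangle_{\hg}=w_0\,\zeta'(|x|)\bigl(n-1-\tfrac12\tr_\Sigma\hq\bigr)+O\bigl((\ee+\dev^2)w\bigr).
\end{equation}

\smallskip\noindent\emph{Integration.}
Since $e^f=dV_{\hg}/dV_h$, the following hold up to terms quadratic in $q$:
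\begin{gather*}
 f-n\log\tau=-\tfrac12t^2\tr\hq,\qquad
 w_0\,dV_{\hg}=w\bigl(1+\tfrac12\tau^2\tr\hq\bigr)dx,\\
 \tau w_0\,dA_{\hg}=w\bigl(1+\tfrac12t^2\tr\hq+\tfrac12\tr_\Sigma\hq\bigr)dA.
\end{gather*}
We have $dw_0=e^{-f}(dw-w\,df)$. Apply \eqref{eq:weight}, and then \eqref{eq:div} with $\xi=(f-n\log\tau)D\zeta$, to obtain
\[
 \int_M\chi^2\tau^2\langle d\zeta,dw_0\rangle_{\hg}\,dV_{\hg}
 \equiv-\IM(D\zeta\cdot Df)
 \equiv-\tfrac12t^2\,\IM(\Delta\zeta\,\tr\hq)+\tfrac12t^2\zeta'(1)\,\IS(\tr\hq).
\]
Now integrate \eqref{eq:divY} against $\chi^2dV_{\hg}$ and use \eqref{eq:fluxY}. The terms of order zero in $q$ are $(n-1)\IM(\Delta\zeta)$ and $(n-1)\IS(\zeta'(|x|))$, and they cancel by \eqref{eq:weight}. Twice the remaining terms give
\begin{align*}
 &\IM\Bigl(\bigl((n-1)\tau^2-1-t^2\bigr)\Delta\zeta\,\tr\hq-(n-2)D^2\zeta:\hq\Bigr)+t^2\zeta'(1)\,\IS(\tr\hq)\\
 &\qquad\equiv\zeta'(1)\,\IS\bigl((n-1)t^2\tr\hq+(n-2)\tr_\Sigma\hq\bigr).
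\end{align*}
Since $1+t^2=\tau^2$, multiplication by $\tau^2/(n-2)$ gives \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linearized}]
Let $\mathsf U$ be the matrix whose $k$th column is $(\tau/t)\,dx(U_k)$. By Proposition~\ref{prop:coordinates}(ii), $\mathsf U=I+O(|q|)$ and
\[
 \mathsf U\mathsf U^T=\frac{\tau^2}{t^2}\bigl((I+q)^{-1}-(\tau^2I+q)^{-1}\bigr)=I-(1+\tau^{-2})q+O(|q|^2).
\]
So the symmetric part of $\mathsf U$ is $I-\frac12(1+\tau^{-2})q+O(|q|^2)$. The columns of $\sqrt{\det h}\,\mathsf U$ are divergence free for $\delta$. Hence the field $\xi:=\sqrt{\det h}\,\mathsf U\,D\zeta$ satisfies
\begin{align*}
 \Div\xi&=\Delta\zeta+\tfrac12\Delta\zeta\,\tr q-\tfrac12(1+\tau^{-2})D^2\zeta:q+O(|q|^2),\\
 \xi\cdot\nu&=\zeta'(|x|)+\tfrac12\zeta'(1)\bigl(\tr q-(1+\tau^{-2})q_{\nu\nu}\bigr)+O(\dev^2).
\end{align*}
Moreover $\xi=D\zeta+O(|q|)$. From \eqref{eq:div} and \eqref{eq:weight} we get
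\begin{equation}\label{eq:J}
 \IM\bigl(\tau^2\Delta\zeta\,\tr q-(1+\tau^2)D^2\zeta:q\bigr)\equiv\zeta'(1)\,\IS\bigl(\tau^2\tr q-(1+\tau^2)q_{\nu\nu}\bigr).
\end{equation}
Add $t^2$ times \eqref{eq:J} to \eqref{eq:S}. The terms in $q_{\nu\nu}$ cancel. Since $1+t^2(1+\tau^2)=\tau^4$, the sum is $\tau^4$ times \eqref{eq:linearized}.
\end{proof}

\subsection{Cancelling the linear terms}

We now test the conformal equation against the solution of its adjoint linearization on the model. That solution must be exact in $b$, since an error of fixed order $b^2$ could not be absorbed by $\En$.

\begin{lemma}\label{lem:cancel}
We have $\displaystyle\int_\Sigma\mathcal Lw\,dm_\Sigma\equiv0$.
\end{lemma}

\begin{proof}
Write $r:=|x|$. With $s_0$ as in \eqref{eq:model}, define
\[
 \phi:=s_0^{-n}\Bigl(1-\frac b2(1+r^2)\Bigr),\qquad\mathbf a:=D\phi+\frac{nb\phi}{s_0}\,x=-bs_0^{-n}x.
\]
Since $\phi=s_0^{-n}(s_0-br^2)$, differentiation gives $\Div\mathbf a=-nb\phi/s_0$. Consider the vector field
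\[
 \xi:=\phi\bigl(\sqrt{\det h}\,\nabla^hv-x\bigr)-z\,\mathbf a=O(|q|+|z|+|Dz|).
\]
By \eqref{eq:vexpanded},
\[
 \Delta_hv=n+\frac{nb}{s_0}\Bigl(x\cdot Dz-z-\tfrac12q(x,x)\Bigr)+O(|q|^2+z^2+|Dz|^2).
\]
The terms linear in $z$ and $Dz$ cancel in $\Div\xi$, by the two formulas for $\mathbf a$. What remains is
\[
 \Div\xi=\mathsf T:q+O(|q|^2+z^2+|Dz|^2),\qquad
 \mathsf T:=\tfrac12\Div(\phi x)\,I-D\phi\otimes x-\frac{nb\phi}{2s_0}\,x\otimes x.
\]
The tensor $\mathsf T$ is symmetric, with radial and tangential eigenvalues
\[
 \mathsf T_{\mathrm{rad}}=\tfrac12\bigl(n\phi+br^2s_0^{-n}\bigr),\qquad
 \mathsf T_{\mathrm{tan}}=\tfrac12\bigl(n\phi+r\phi'\bigr).
\]
From $\phi'=-(n+1)brs_0^{-n}+nb^2r^3s_0^{-n-1}$ we obtain
\[
 \mathsf T_{\mathrm{tan}}=\mathsf T_{\mathrm{rad}}+\frac{r}{n-1}\mathsf T_{\mathrm{rad}}'.
\]
It follows that $\mathsf T=(\Delta\zeta)I-D^2\zeta$ for the smooth radial function given by
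\[
 \zeta'=\frac{r\,\mathsf T_{\mathrm{rad}}}{n-1},\qquad\zeta(1)=0.
\]
Its derivatives are bounded uniformly in $b$ on the range of $x$, and
\[
 \zeta'(1)=\frac{1-b}2+\frac1{2(n-1)}.
\]

On $\Sigma\cap\Omega$, the following hold up to errors $O(\dev^2)$:
\[
 x\cdot\nu=1+F\cdot y,\qquad z=v-F\cdot y,\qquad dA_h=\bigl(1+\tfrac12\tr_\Sigma q\bigr)dA.
\]
Together with $\phi(1)=1-b$ and the Robin condition in \eqref{eq:v}, they give
\[
 \xi\cdot\nu=(1-b)\bigl(-v+\tfrac12\tr_\Sigma q-F\cdot y\bigr)+b(v-F\cdot y)+O(\dev^2+v^2).
\]
Apply \eqref{eq:div} to $\xi$, noting that $|\xi||Dw|\le K\sm^2$. Evaluating $\IM(\mathsf T:q)$ by Proposition~\ref{prop:linearized}, we find
\begin{equation}\label{eq:mean}
 (1-2b)\,\IS(v)\equiv-\IS\Bigl(F\cdot y+\frac{\tr_\Sigma q}{2(n-1)}\Bigr).
\end{equation}

Finally we express $\tr_\Sigma q$ through the boundary map. The tangential differential of $x$ satisfies $|dF+dy|_h^2=n-1-\tr_\Sigma q+O(\dev^2)$, while $|dF|_h^2=(n-1-\ell)/s^2$. Hence
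\[
 \tr_\Sigma q=2(n-1)bv-2\tau^2\langle dF,dy\rangle_{\hg}+O(\ell+\dev^2+v^2).
\]
Substitution in \eqref{eq:mean} gives $(n-1)(1-b)\,\IS(v)\equiv\IS(\mu)$, which says that $\IS(\mathcal L)\equiv0$. Now $|\mathcal L|\le K(\dev+|v|)$ on $\Sigma$, and $\dev\ge c$ where $\chi\ne1$. On $\Sigma\cap\Omega$ we have $dm_\Sigma=\tau^{-1}(1+O(\dev))\,dA$. Therefore $\int_\Sigma\mathcal Lw\,dm_\Sigma\equiv\tau^{-1}\IS(\mathcal L)\equiv0$.
\end{proof}

\subsection{Absorbing the energy}

\begin{proposition}\label{prop:vanishing}
There is $b_*(n)>0$ such that $\En=0$ whenever $0<b\le b_*(n)$.
\end{proposition}

\begin{proof}
The slope $t$ was fixed first. The constants $\lambda_1,\dots,\lambda_n$ were then chosen in order, independently of $b$ and of $(M,g,F)$. All later constants, and all smallness conditions on $b$, depend only on these choices and on $n$. Inequality \eqref{eq:budget} and Lemmas~\ref{lem:quadratic} and~\ref{lem:cancel} therefore give $\En\le K_nb\,\En$ with a dimensional constant $K_n$. The energy is finite, since the data are smooth and $M$ is compact. It suffices to take $b_*<1/K_n$ small enough to meet the earlier conditions.
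\end{proof}

\section{Equality and the identification of the cap}\label{sec:equality}

Put $C_*(n):=n(n-1)b_*(2-b_*)$, and let $0<C\le C_*(n)$. Proposition~\ref{prop:vanishing} gives $\En=0$. Thus $\psi$ is parallel, and $w$ is a positive constant because $M$ is connected. It follows that $R(\hg,m)=0$ on $M$ and $\dev=0$ on $\Sigma$.

By Proposition~\ref{prop:coordinates}(iii), $\Hess_hx=0$, so the matrix $\mathsf a$ is constant. By part (iv), this constant is $I$. Hence $x:(M,h)\to\R^n$ is a local isometry, and $x=F$ on $\Sigma$. Since $\Delta_h|x|^2=2n$, the maximum principle gives $|x|<1$ in the interior. The map $x$ is therefore a local diffeomorphism from the compact manifold $M$ to the closed unit ball that sends boundary to boundary. It is thus a covering, and so an isometry.

In particular, $\chi=1$ everywhere, and Lemma~\ref{lem:quadratic} gives $z=0$. Consequently
\[
 g=s_0(x)^{-2}|dx|^2=\Bigl(1+\frac b2(|x|^2-1)\Bigr)^{-2}|dx|^2\qquad\text{on }\{|x|\le1\}.
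\]
This metric has constant sectional curvature $b(2-b)=C/[n(n-1)]$. Its boundary is the unit sphere, with mean curvature $(n-1)(1-b)>0$. So $(M,g)$ is the round cap in the statement, and $F=x|_\Sigma$ is an isometry. The proof of Theorem~\ref{thm:main} is complete.

\end{document}
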